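\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Bal}{\textit{Bal}}
\newcommand{\St}{\textit{St}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Structure and the Number of Balanced Words\\ over an Arbitrary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A word is balanced if any two of its factors of equal length contain each letter the same number of times, up to one. The binary balanced words are the finite Sturmian words, and there are asymptotically $n^3/\pi^2$ of them of length $n$. Our main result solves the asymptotic enumeration problem for every alphabet: the number of balanced words of length $n$ is asymptotic to $9n^3/\pi^2$ over three letters, and to $\kappa_k n^{2\lfloor k/2\rfloor}$, with $\kappa_k>0$, over $k\ge4$ letters. The proof rests on a structure theorem, which also extends to finite words the description of infinite balanced words due to Graham and Hubert. We further show that, over four or more letters, almost no balanced word is a factor of an infinite balanced word.
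\end{abstract}

\section{Introduction}\label{sec:intro}

A word is \emph{balanced} when, for each letter, the numbers of occurrences of that letter in two factors of equal length differ by at most one. Balanced words are the most even ways of interleaving several kinds of events. They arise in symbolic dynamics \cite{MoHe40}, in the theory of Beatty sequences \cite{Gr73} and in scheduling \cite{AGH00}.

Over two letters they are well understood. The finite balanced words are the factors of Sturmian words, and the number of those of length $n$ is
\begin{equation}\label{eq:St}
\St(n)=1+\sum_{i=1}^{n}(n-i+1)\phi(i)\sim\frac{n^3}{\pi^2},
\end{equation}
where $\phi$ is Euler's function. This formula is due to Lipatov \cite{Lip82} and Mignosi \cite{Mig91}; see \cite{BePo93} for a geometric proof. De Luca and Mignosi \cite{DelMi94} explained it through special words. Fici \cite{Fi12} then described the bispecial words and the minimal forbidden words by means of Christoffel words, and counted both. The journal version \cite{Fi14} of his paper ends by asking how this setting extends to larger alphabets.

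Over larger alphabets, the known structure theory concerns infinite words. Graham \cite{Gr73} and Hubert \cite{Hu00} showed that a recurrent non-periodic balanced word interleaves two constant gap words according to a Sturmian word. Tijdeman \cite{Ti96} treated two-sided words over three letters. The balanced words with distinct letter frequencies are the subject of Fraenkel's conjecture, of which a proof was recently given by Tan and Zhang \cite{TaZh26}. As far as we know, even the order of growth of the number $\Bal_k(n)$ of \emph{finite} balanced words of length $n$ over $k$ letters had not been determined for any $k\ge3$. Formula (\ref{eq:St}) only places it between $n^3$ and $n^{3(k-1)}$, up to constants.

We determine this growth for every $k$ (Theorems \ref{theor:main} and \ref{theor:three}):
\[
\Bal_3(n)=9\,\St(n)+O(n^2),\qquad
\Bal_k(n)\sim\kappa_k\,n^{2\lfloor k/2\rfloor}\quad(k\ge4),
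\]
with $\kappa_k>0$. For $k=2,3,4,5,6,7,\ldots$ the exponents are therefore $3,3,4,4,6,6,\ldots$ The words of Graham and Hubert have only $O(n^3)$ factors of length $n$ altogether, so from four letters on they give a misleading picture of the finite words. In fact, for $k\ge4$ the proportion of balanced words that occur in some infinite balanced word tends to zero (Theorem \ref{theor:ext}).

The enumeration depends on a structure theorem (Theorem \ref{theor:frames}). Each letter of a balanced word follows a digital straight line, and we prove that all these lines are governed by a single rational line, with an error inversely proportional to its denominator. The same analysis gives a finite form of the Graham--Hubert theorem (Theorem \ref{theor:structure}). A balanced word either has a bounded period with boundedly many mismatches, or it interleaves two constant gap words, apart from boundedly many letters at its ends. The exponent $2\lfloor k/2\rfloor$ has a simple meaning. Every departure from periodicity delays some letter and advances another, so half of the letters essentially determine the word, and each of them has two degrees of freedom.

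Two of our tools are familiar from other contexts. Fourier methods were applied to Beatty partitions by Graham and O'Bryant \cite{GrOB05}. The splitting of a linear sequence into rational, slow and equidistributed parts is the abelian case of the factorization theorem in \cite{GT12}; we derive what we need directly. Our structure theorems are proved by compactness, so their constants are not explicit, and we do not obtain a closed form for $\kappa_k$ when $k\ge4$.

Section \ref{sec:lines} fixes the notation and collects the results we use. The structure theorems are proved in Sec.~\ref{sec:structure}, and the enumeration is carried out in Sec.~\ref{sec:enum}. Section \ref{sec:ext} is devoted to extendibility.

\section{Balanced words and their lines}\label{sec:lines}

Throughout, $\Sigma$ is an alphabet of $k\ge2$ letters and
\[
D=2\lfloor k/2\rfloor .
\]
We write $w[i]$ for the $i$-th letter of a word $w$, $w[i..j]$ for the factor $w[i]\cdots w[j]$, and $|w|_x$ for the number of occurrences of the letter $x$. The set of balanced words over $\Sigma$ is $\Bal_k$. For a language $L$, the number of its words of length $n$ is $L(n)$. The distance from a real number $t$ to $\ZZ$ is $\|t\|$.

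For a word $w$ of length $n$ and a letter $x$, we put $f_x(i)=|w[1..i]|_x$ for $0\le i\le n$. The \emph{indicator} of $x$ is the binary word obtained from $w$ by replacing $x$ with $1$ and the other letters with $0$. Clearly $w$ is balanced if and only if all its indicators are. Binary balanced words are the factors of mechanical words \cite[Ch.~2]{Lo02}, which gives the following.

\begin{proposition}\label{prop:lines}
A word $w$ of length $n$ is balanced if and only if for every letter $x$ there is a function $\ell_x(t)=\alpha_xt+\rho_x$, with $0\le\alpha_x\le1$ and $0\le\rho_x<1$, such that $f_x(i)=\lfloor\ell_x(i)\rfloor$ for $0\le i\le n$.
\end{proposition}

We call the functions $\ell_x$ \emph{lines} of $w$. They are not unique, and lines of $w$ are also lines of its prefixes. Since $\sum_xf_x(n)=n$, we have $\sum_x\alpha_x=1+O(1/n)$.

A binary word $v$ is \emph{left special} if $0v$ and $1v$ are balanced, and \emph{right special} if $v0$ and $v1$ are. There are $\sum_{i=1}^{n+1}\phi(i)=O(n^2)$ words of length $n$ of each kind \cite{DelMi94}.

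A \emph{constant gap word} over $X\subseteq\Sigma$ is an infinite word over $X$ in which the positions of each $x\in X$ form a residue class, say modulo $m_x$. The equation $\sum_x1/m_x=1$ has finitely many solutions, so the $m_x$ are bounded in terms of $k$. An infinite word is \emph{recurrent} if each of its factors occurs infinitely often.

\begin{theorem}[Graham \cite{Gr73}, Hubert \cite{Hu00}]\label{theor:GH}
A recurrent non-periodic infinite balanced word is obtained from a Sturmian word by replacing the successive $0$'s and the successive $1$'s with the successive letters of two constant gap words over disjoint alphabets.
\end{theorem}

We need two ways of saying that a word is close to a periodic one.

\begin{definition}
For $N\ge1$ and $T\ge0$, let $P_{N,T}$ be the set of balanced words $w$ that have at most $T$ \emph{mismatches} at distance $N$, that is, indices $i$ with $w[i]\neq w[i+N]$.
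\end{definition}

\begin{example}
The word $(abcd)^r(bacd)^{r'}$ belongs to $P_{4,2}$. At the junction of the two powers, $a$ is delayed by one position and $b$ is advanced by one position.
\end{example}

\begin{definition}
A \emph{frame} consists of a \emph{modulus} $N\ge1$, a set $X\subseteq\Sigma$, and integers $p_x,s_x$ for $x\in X$. Let $C$ be a positive integer. A balanced word of length $n$, given with lines, \emph{$C$-fits} the frame if:
\begin{itemize}
\item[(F1)] for each $x\in X$ we have $\gcd(p_x,N)\le C$, and the function
\[h_x(t)=N\ell_x(t)-p_xt-s_x\]
satisfies $|h_x(t)|\le C$ on $[0,n]$;
\item[(F2)] the letters outside $X$ occur only in the first $C$ and the last $C$ positions.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:PF}
\begin{itemize}
\item[(i)] A word of $P_{N,T}$, with any lines, $C$-fits a frame of modulus $N$ with $X=\Sigma$, $s_x=0$ and $0\le p_x\le N$, where $C$ depends only on $N$ and $T$.
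\item[(ii)] If $w$ $C$-fits a frame of modulus $N$ and $N'$ is a multiple of $N$, then $w\in P_{N',T}$, where $T$ depends only on $k$, $C$ and $N'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The claim is trivial for bounded $n$. Otherwise, the word has a factor with period $N$ and length at least $(n-T)/(T+1)\ge N$. Let $p_x$ be the number of $x$'s in one period. Counting the $x$'s in this factor gives $\alpha_x=p_x/N+O(1/n)$.

(ii) Let $x\in X$. The function $f_x(i)-p_xi/N$ is bounded. Along each residue class modulo $N'$ it is monotone, with integer increments. Hence $f_x(i+N')-f_x(i)=p_xN'/N$ for all but boundedly many $i$, and the indicator of $x$ has boundedly many mismatches. The other letters are covered by (F2).\qed
\end{proof}

\section{The structure of balanced words}\label{sec:structure}

We first study sequences of balanced words whose lengths $n$ tend to infinity. In this section, $O(\cdot)$ and $o(\cdot)$ refer to such a sequence, and \emph{fixed} means independent of the word in the sequence. Let $\psi(t)=t-\lfloor t\rfloor-\frac12$.

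\begin{proposition}\label{prop:seq}
Every sequence of balanced words over $\Sigma$, given with lines, whose lengths tend to infinity has a subsequence along which one of the following holds.
\begin{itemize}
\item[(A)] There are fixed integers $Q\ge1$ and $b_x$ with $\alpha_x=b_x/Q+O(1/n)$ for all $x\in\Sigma$.
\item[(B)] There are a fixed set $X\subseteq\Sigma$, a fixed integer $Q\ge1$ and, for $x\in X$, fixed integers $a_x\ne0$, $b_x$ and a fixed rational $c_x$. There are also a function $\theta(t)=\alpha t+\rho$ with $0\le\alpha,\rho\le1$, and coprime integers $p,q$ with
\[1\le q\le n,\qquad q\to\infty,\qquad Q\alpha=p/q+O(1/(qn)).\]
They have the following properties.
\begin{itemize}
\item[(B1)] For $x\in X$ we have $n\alpha_x\to\infty$ and, uniformly on $[0,n]$,
\[\ell_x(t)=a_x\theta(t)+b_xt/Q+c_x+O(1/q).\]
\item[(B2)] $\sum_{x\in X}a_x=0$ and $\sum_{x\in X}b_x=Q$. Moreover
\[\sum_{x\in X}\psi(a_xu+b_xr/Q+c_x)=0\]
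for all $r\in\ZZ$ and all real $u$ for which no argument of $\psi$ is an integer.
\item[(B3)] The letters outside $X$ occur only at bounded distance from the ends of the word.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences freely. By a diagonal argument we may assume that, for each integer combination $\beta$ of the slopes $\alpha_x$, the quantity $n\|\beta\|$ either is bounded or tends to infinity.

Call a number $\beta$, depending on the word, \emph{resonant} if $\|Q\beta\|=O(1/n)$ for some fixed integer $Q\ge1$. The resonant numbers form a vector space over $\mathbb{Q}$. If a fixed rational combination $\beta$ of the slopes is not resonant, then $n\|j\beta\|\to\infty$ for each fixed integer $j\neq0$. In that case, writing $\mathrm{e}(t)=\exp(2\pi\sqrt{-1}\,t)$, the sums of $\mathrm{e}(j\beta i)$ over subintervals of $[0,n]$ are uniformly $o(n)$.

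If all slopes are resonant, we obtain (A). So let $z$ be a letter such that $\alpha_z$ is not resonant. Let $X$ be the set of letters $x$ such that $\alpha_x-r_x\alpha_z$ is resonant for some fixed rational $r_x\neq0$. No slope $\alpha_x$ with $x\in X$ is resonant; in particular $n\alpha_x\to\infty$. For $Y\subseteq\Sigma$ put
\[F_Y(i)=\sum_{y\in Y}\psi(\ell_y(i)),\]
and let $\langle\cdot\rangle$ denote the mean over $0\le i\le n$.

\medskip\noindent\emph{Step 1: $\langle F_X^2\rangle\to0$.}
Since $\sum_xf_x(i)=i$, the bounded function $F_\Sigma(i)=\sum_x\ell_x(i)-i-k/2$ is affine. We have $F_X=F_\Sigma-\sum_{y\notin X}\psi(\ell_y)$. So it suffices to show that $\langle\psi(\ell_x)G\rangle\to0$ when $x\in X$ and $G$ is either $F_\Sigma$ or $\psi(\ell_y)$ with $y\notin X$.

Suppose that $G=\psi(\ell_y)$ and $\alpha_y$ is not resonant. Then no nontrivial integer combination of $\alpha_x$ and $\alpha_y$ is resonant, since $y\notin X$. By Weyl's criterion the pairs $(\ell_x(i),\ell_y(i))$ become equidistributed modulo $\ZZ^2$. The claim follows because $\psi$ has mean zero.

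In the remaining cases there is a fixed $Q$ such that $G$ has bounded total variation along each residue class modulo $Q$. By Weyl's criterion, the partial sums of $\psi(\ell_x(i))$ along such a class are uniformly $o(n)$. The claim follows by partial summation.

\medskip\noindent\emph{Step 2: if $z\in Y$ and $\langle F_Y^2\rangle\to0$, then $\alpha_x=O(1/n)$ for all $x\notin Y$.}
The number $\sum_{y\in Y}\ell_y(i)-|Y|/2-F_Y(i)$ is an integer. Hence the mean of $\mathrm{e}(\sum_{y\in Y}\ell_y(i)-|Y|/2)$ tends to $1$, and $\beta=\sum_{y\in Y}\alpha_y$ satisfies $\|\beta\|=O(1/n)$. Now $\alpha_z\le\beta\le1+O(1/n)$ and $n\alpha_z\to\infty$. Therefore $\beta=1+O(1/n)$, and the other slopes have sum $O(1/n)$.

\medskip\noindent\emph{Step 3: choice of $\theta$ and $q$.}
Let $d$ be a common denominator of the $r_x$. Put $a_x=dr_x$ and $\theta(t)=\ell_z(t)/d=\alpha t+\rho$. Each $\alpha_x-a_x\alpha$ is resonant and bounded. So there are fixed integers $Q\ge1$ and $b_x$ such that
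\begin{equation}\label{eq:eta}
\ell_x(t)=a_x\theta(t)+b_xt/Q+\eta_x(t)\qquad(x\in X),
\end{equation}
where the $\eta_x$ are affine and bounded on $[0,n]$, and $\eta_z=0$. By Steps 1 and 2, the letters outside $X$ occur boundedly often. Let $H$ be a fixed integer that bounds both the $|\eta_x|$ on $[0,n]$ and the total number of these occurrences.

We have $\sum_{x\in X}\alpha_x=1+O(1/n)$, and $\alpha$ is not resonant. Thus (\ref{eq:eta}) gives $\sum a_x=0$ and $\sum b_x=Q$. If $f(i)$ denotes the number of positions of $w[1..i]$ that carry a letter outside $X$, it follows that
\begin{equation}\label{eq:E}
F_X(i)=\sum_{x\in X}\eta_x(i)+f(i)-|X|/2.
\end{equation}

Put $R=k(2H+3)+H+1$ and $M=\lfloor n/(2QR)\rfloor$. By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le M$ and $|Q\alpha-p/q|\le1/(qM)$. Since $\alpha$ is not resonant, $q\to\infty$. For $0\le j<q$, the number $\theta(i+Qj)$ is within $1/q$ of $\theta(i)+pj/q$. This gives the following density property.
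\begin{itemize}
\item[$(*)$] As $i$ ranges over the members of a residue class modulo $Q$ among $QM$ consecutive integers, $\theta(i)$ modulo $1$ meets every closed arc of length $3/q$.
\end{itemize}

We may assume that, for every $x\in X$ and every rational $c$, the quantity $q\max_{[0,n]}|\eta_x-c|$ either is bounded or tends to infinity. Let $Y$ be the set of $x\in X$ for which it is bounded for some rational $c=c_x$. Then $z\in Y$. Fix $B$ such that $|\eta_y-c_y|\le B/q$ on $[0,n]$ for all $y\in Y$. Our aim is to show that $Y=X$. For $r\in\ZZ$, put
\[\Phi_r(u)=\sum_{y\in Y}\psi(a_yu+b_yr/Q+c_y).\]

\medskip\noindent\emph{Step 4: $\Phi_r$ vanishes wherever none of its terms is discontinuous.}
The terms can be discontinuous only at rational points. Fix a rational $\tau$. We show that the one-sided limits $\Phi_r(\tau+0)$ and $\Phi_r(\tau-0)$ are equal.

For $x\in X\setminus Y$, let $\xi_x(t)=a_x\tau+b_xr/Q+\eta_x(t)$. Consider the set of $t\in[0,n]$ with $\|\xi_x(t)\|\le|a_x|(B+4)/q$. For large $n$ it consists of at most $2H+3$ intervals, one for each integer that $\xi_x$ approaches. Each of them has length $o(n)$. Indeed, an affine function that is $O(1/q)$ on a positive proportion of $[0,n]$ is $O(1/q)$ on all of $[0,n]$, and this is excluded by $x\notin Y$.

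Remove from $[0,n]$ all these intervals, and also the positions of the letters outside $X$. At most $R$ intervals remain, of total length $n-o(n)$. One of them, say $I$, contains $QM$ consecutive integers. By $(*)$ we can choose $i_+,i_-\in I$, both congruent to $r$ modulo $Q$, such that
\[\theta(i_\pm)\equiv\tau\pm\epsilon_\pm\pmod1,\qquad (B+1)/q\le\epsilon_\pm\le(B+4)/q.\]

Let $y\in Y$. Modulo $1$, the number $\ell_y(i_\pm)$ differs from $a_y\tau+b_yr/Q+c_y$ by $\pm a_y\epsilon_\pm+\eta_y(i_\pm)-c_y$. This difference tends to zero and has the sign of $\pm a_y$. Hence
\[F_Y(i_\pm)\to\Phi_r(\tau\pm0).\]

Let $x\in X\setminus Y$. Then $\ell_x(i_\pm)\equiv\xi_x(i_\pm)\pm a_x\epsilon_\pm\pmod 1$. By the choice of $I$, the two numbers on the right lie between the same two consecutive integers. Hence
\[\psi(\ell_x(i_+))-\psi(\ell_x(i_-))=\eta_x(i_+)-\eta_x(i_-)+o(1).\]
Also $f(i_+)=f(i_-)$. Taking the difference of (\ref{eq:E}) at $i_+$ and $i_-$, we obtain
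\[F_Y(i_+)-F_Y(i_-)=\sum_{y\in Y}\bigl(\eta_y(i_+)-\eta_y(i_-)\bigr)+o(1)=o(1).\]
So $\Phi_r$ has no jump at $\tau$.

Away from the discontinuities of its terms, $\Phi_r$ has the constant derivative $\sum_{y\in Y}a_y$. As it has no jumps, it agrees there with one affine function. It is periodic with mean zero, so this function is zero.

\medskip\noindent\emph{Step 5: conclusion.}
Call an integer $i\in[0,n]$ \emph{singular} if $\|a_y\theta(i)+b_yi/Q+c_y\|\le B/q$ for some $y\in Y$. For $i=r+Qj$ with $0\le r<Q$ we have $\theta(i)=\theta(r)+pj/q+O(1/q)$. The map $j\mapsto a_ypj$ is at most $|a_y|$-to-one modulo $q$. Hence the singular integers lie in $O(1)$ residue classes modulo $Qq$. Since $q\to\infty$, there are $o(n)$ of them, and every run of consecutive singular integers has bounded length.

If $i$ is not singular, Step 4 gives $F_Y(i)=\Phi_i(\theta(i))+O(1/q)=O(1/q)$. Thus $\langle F_Y^2\rangle\to0$, and $Y=X$ by Step 2. This proves (B1) and (B2).

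Finally, by (\ref{eq:E}), for non-singular $i$ the integer $f(i)$ is within $O(1/q)$ of the fixed number $|X|/2-\sum_xc_x$. So $f$ takes a single value on the non-singular integers. If $w[t]\notin X$, then either all integers of $[0,t-1]$ or all integers of $[t,n]$ must be singular. This proves (B3).\qed
\end{proof}

We can now give the description on which the enumeration is based.

\begin{theorem}\label{theor:frames}
For every $k$ there is a constant $K$ such that every balanced word of length $n\ge1$ over $\Sigma$, with any lines, $K$-fits a frame of the form
\[N=Qq,\qquad p_x=a_xp+b_xq,\qquad s_x=a_xs+c_xq\qquad(x\in X),\]
where all the parameters are integers and
\[1\le q\le n,\qquad |p|,|s|\le Kq,\qquad 1\le Q,|a_x|\le K,\qquad |b_x|,|c_x|\le K.\]
\end{theorem}

\begin{proof}
Suppose that for each $K$ some word, with some lines, is a counterexample. Its length exceeds $K$, since otherwise we could take $X=\emptyset$. Apply Proposition \ref{prop:seq} to the sequence of these words. It suffices to find one fixed $K$ that works for all long words of the subsequence.

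In case (A), take $X=\Sigma$, $q=a_x=1$ and $p=s=c_x=0$.

In case (B), let $s$ be an integer nearest to $Qq\rho$. Then $\theta(t)=(pt+s)/(Qq)+O(1/q)$ on $[0,n]$, and $p,s=O(q)$. Let $Q'$ be a common denominator of the $c_x$. Replace $Q,a_x,b_x,c_x$ with $QQ',Q'a_x,Q'b_x,QQ'c_x$ respectively. By (B1), the functions $h_x$ of the resulting frame are bounded. Moreover $\gcd(p_x,N)\le Q\gcd(a_xp,q)\le Q|a_x|$. This gives (F1), and (B3) gives (F2).\qed
\end{proof}

We call the frames of Theorem \ref{theor:frames} \emph{standard frames of order $q$}. Only $p$ and $s$ have an unbounded range, so there are $O(q^2)$ of them.

The second consequence of Proposition \ref{prop:seq} is purely combinatorial.

\begin{theorem}\label{theor:structure}
For every $k$ there is a constant $K$ such that every balanced word $w$ over $\Sigma$ has one of the following properties.
\begin{itemize}
\item[(i)] $w\in P_{N,K}$ for some $N\le K$.
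\item[(ii)] There are disjoint non-empty sets $X_1,X_2\subseteq\Sigma$ such that, for $j=1,2$, erasing from $w$ the letters outside $X_j$ leaves a factor of a constant gap word over $X_j$. The letters outside $X_1\cup X_2$ occur only in the first $K$ and the last $K$ positions.
\end{itemize}
\end{theorem}

\begin{proof}
As before, it suffices to treat the long words of a sequence satisfying (A) or (B). In case (A), Lemma \ref{lem:PF}(ii) gives (i).

In case (B), perturb $\theta$ by at most $1/q$ on $[0,n]$ to an affine function $\theta'$ with irrational slope, chosen so that none of the functions
\[L_x(t)=a_x\theta'(t)+b_xt/Q+c_x\qquad(x\in X)\]
takes an integer value at an integer. By (B1), $L_x=\ell_x+O(1/q)$ on $[0,n]$, and the slopes of the $L_x$ are positive. By (B2), $\sum_x\lfloor L_x(i)\rfloor-i$ is constant on $\ZZ$. So at each step exactly one of the $\lfloor L_x\rfloor$ increases, and it increases by one. This defines an infinite balanced word $V$ over $X$. Its letter frequencies are irrational, so it is not periodic. It is recurrent, because the point $(L_x(i))_{x\in X}$ returns arbitrarily close to its initial position modulo $1$.

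Theorem \ref{theor:GH} gives a partition $X=X_1\cup X_2$. We treat $X_1$; the case of $X_2$ is the same. Sturmian words are mechanical. Hence, for all large $i$, the number of letters of $X_1$ in $V[1..i]$ is $\lfloor\Lambda(i)\rfloor$, for an increasing affine function $\Lambda$. Among these letters, $x$ occupies the ranks in a class $j_x+m_x\ZZ$, and these classes partition $\ZZ$. For a suitable representative $j_x$ we thus have $\lfloor L_x(i)\rfloor=\lfloor(\Lambda(i)-j_x)/m_x\rfloor$ for all large $i$. As the slope is irrational, this forces $\Lambda=m_xL_x+j_x$. The $m_x$ are bounded, so for large $n$
\begin{equation}\label{eq:label}
|m_x\ell_x(t)+j_x-\Lambda(t)|<1/3\qquad(x\in X_1,\ 0\le t\le n).
\end{equation}

The occurrences of $x$ in $w$ are at the positions $\lceil t\rceil$, where $t\in(0,n]$ and $\ell_x(t)\in\ZZ$. Give such an occurrence the label $m_x\ell_x(t)+j_x$. Different occurrences of letters of $X_1$ get different labels. By (\ref{eq:label}), the labels increase from left to right, and every integer between two labels is a label. The letter with label $j$ is the one whose class contains $j$. So the letters of $X_1$ in $w$ spell a factor of a constant gap word. The last assertion of (ii) is (B3).\qed
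\end{proof}

\section{Enumeration of balanced words}\label{sec:enum}

We begin by counting the words that fit one frame. Let $w$, of length $n$, $C$-fit a frame, and let $x\in X$. If $h_x$ is not constant, the real numbers $t\in[0,n]$ with $h_x(t)\in\ZZ$ are the \emph{crossings} of $x$. They form an arithmetic progression with at most $2C+1$ terms and difference $1/|N\alpha_x-p_x|$. If $h_x$ is constant, $x$ has no crossings.

Split $X$ into the letters for which $h_x$ is strictly increasing and the remaining ones. Let $Y$ be the smaller of the two parts, or the first one in case of a tie. Then $|Y|\le D/2$. The \emph{code} of $w$ consists of $Y$ and, for each $y\in Y$ that has crossings, the pair $(\lfloor t_y/N\rfloor,\lfloor t'_y/N\rfloor)$, where $t_y$ and $t_y'$ are the first and the last crossing of $y$.

\begin{lemma}\label{lem:code}
Let $n$, $C$ and a frame be given. The following hold, with constants depending only on $k$ and $C$.
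\begin{itemize}
\item[(i)] Each code belongs to $O(1)$ words of length $n$. Consequently $O((1+n/N)^D)$ words of length $n$ $C$-fit the frame.
\item[(ii)] If $X=\Sigma$, $n/N$ is large enough and $w[n]\neq w[n-N]$, then some letter of $Y$ has a crossing in $[n-N-1,n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an integer $i$ \emph{critical} if, for some $x\in X$, the number $p_xi+s_x$ is within $C$ of a multiple of $N$. Since $\gcd(p_x,N)\le C$, the critical integers form $O(1)$ classes modulo $N$. For $x\in X$ we have
\begin{equation}\label{eq:fx}
f_x(i)=\left\lfloor\frac{p_xi+s_x+h_x(i)}{N}\right\rfloor .
\end{equation}
So the frame determines $f_x(i)$ when $i$ is not critical, and leaves $O(1)$ values when it is. Together with (F2), this shows that there are $O(1)$ possibilities for any prefix of $w$ of length $O(N)$.

We may therefore assume that $n/N$ exceeds a suitable constant. We have $f_x(n)=p_xn/N+O(1)$ and $\sum_{x\in X}f_x(n)=n+O(1)$. Hence the integer $\sum_{x\in X}p_x$ equals $N$. For $x\in X$ and $0\le i\le n-N$, put
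\[g_x(i)=f_x(i+N)-f_x(i)-p_x.\]
Formula (\ref{eq:fx}) shows three things. First, $g_x$ is bounded. Second, $g_x\ge0$ if $h_x$ is strictly increasing, and $g_x\le0$ otherwise. Third, if $g_x(i)\neq0$, then $i$ is critical and $x$ has a crossing in $[i,i+N]$.

If $w[i+1..i+N]$ contains only letters of $X$, then $\sum_{x\in X}g_x(i)=0$. By the signs, if one of the terms is nonzero, then there is a nonzero term in each of the two parts of $X$, and in particular in $Y$. So an index $i$ at which some $g_x$ is nonzero is of one of two kinds:
\begin{itemize}
\item it is within $C$ of an end of $[0,n-N]$, or
\item it is critical and within $N$ of a crossing of a letter of $Y$.
\end{itemize}
Once we choose the number of crossings of each letter of $Y$, the code locates all these crossings to within $N$. Thus all the $g_x$ are supported in one of $O(1)$ sets, each of size $O(1)$, and there are $O(1)$ possibilities for $(g_x)_{x\in X}$. Together with $w[1..N]$, these functions determine the $f_x$ for $x\in X$. At most $2C$ positions remain to be filled. This proves the first claim of (i). The second follows because there are $O((1+n/N)^{D})$ codes.

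For (ii), if $x=w[n]\neq w[n-N]$, then $g_x(n-N)\neq g_x(n-N-1)$. At one of these two indices $i$ we have $g_x(i)\neq0$. As $X=\Sigma$, we get $g_y(i)\ne0$ for some $y\in Y$. So $y$ has a crossing in $[i,i+N]$.\qed
\end{proof}

\begin{proposition}\label{prop:upper}
Let $k\ge4$. Then $\Bal_k(n)=O(n^D)$. Moreover, for every $\epsilon>0$ there are $N$ and $T$ such that $\Bal_k(n)-P_{N,T}(n)\le\epsilon n^D$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $K$ be as in Theorem \ref{theor:frames}. By Lemma \ref{lem:code}, the standard frames of order $q\le n$ account for $O(q^2(n/q)^D)$ words. Since $D\ge4$, the sum over all $q$ is $O(n^D)$, and the sum over $q>q_0$ is $O(n^D/q_0)$. A word that $K$-fits a standard frame of order at most $q_0$ lies in $P_{N,T}$, where $N=(Kq_0)!$ and $T$ is given by Lemma \ref{lem:PF}(ii). It remains to take $q_0$ large.\qed
\end{proof}

The matching lower bound is obtained by exchanging adjacent letters in a periodic word.

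\begin{proposition}\label{prop:lower}
If $k\ge4$ and $M=\lfloor n/(7D)\rfloor\ge7$, then $\Bal_k(n)\ge M^D$.
\end{proposition}

\begin{proof}
Take $D$ distinct letters $x_j,y_j$, with $1\le j\le D/2$. Start from the two-sided periodic word that has $x_j$ at position $Dm+2j-1$ and $y_j$ at position $Dm+2j$, for all $m\in\ZZ$. Choose integers $u_j\in[M,2M)$ and $v_j\in[5M,6M)$, and perform two rounds of exchanges.
\begin{enumerate}
\item For each $j$ and each $m\ge u_j$, exchange the letters at positions $Dm+2j-1$ and $Dm+2j$.
\item For each $j$ and each $m\ge v_j$, exchange the letters at positions $Dm+2j$ and $Dm+2j+1$.
\end{enumerate}
Let $w$ be the factor at positions $1,\ldots,n$. The numbers $u_j$ and $v_j$ can be read from the positions of $x_j$ in $w$. So we obtain $M^D$ different words, and we must check that they are balanced.

Fix one of the $D$ letters. For $-1\le m\le7M+8$, let $t_m$ be the final position of its occurrence coming from the $m$-th period. Then $t_{-1}\le0$ and $t_{7M+8}>n$. All the gaps $t_m-t_{m-1}$ equal $D$, with two exceptions. Both exceptions equal $D+1$ if the letter is some $x_j$, and both equal $D-1$ if it is some $y_j$. Marking the exceptional gaps with $1$, we get the word $0^r10^{r'}10^{r''}$, where $r<2M$, $r'\ge3M$ and $r''\le2M+8$. This binary word is balanced, because $r,r''\le r'+1$. Hence, for each $e\ge1$, the differences $t_{m+e}-t_m$ take at most two values, which are consecutive.

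Suppose that two factors of $w$ of length $L$ contain the letter at least $e+1$ times and at most $e-1$ times respectively. The first gives a difference $t_{m+e}-t_m\le L-1$, and the second gives one that is at least $L+1$. This is a contradiction.\qed
\end{proof}

\begin{example}
For $k=4$ the construction produces words such as
\[(abcd)^{r_1}\,(bacd)^{r_2}\,(badc)^{r_3}\,(bdac)^{r_4}\,bdab\,(cdab)^{r_5}.\]
The letters $a$ and $c$ are delayed twice each, while $b$ and $d$ are advanced twice each. The argument above shows that the word is balanced whenever the exponents are positive and $r_3\ge r_1+r_2+r_4+r_5$. Fixing the length leaves four free parameters.
\end{example}

To pass from the order of growth to an asymptotic formula, we use the following known fact (see \cite{Wo15}). Suppose that a formula of Presburger arithmetic in the variables $n,i_1,\ldots,i_m$ has finitely many solutions for each $n$. Then, for large $n$, the number of solutions is a quasi-polynomial in $n$, that is, a polynomial whose coefficients are periodic functions of $n$.

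\begin{lemma}\label{lem:quasi}
For fixed $N$ and $T$, there is a constant $\gamma\ge0$ such that $P_{N,T}(n)=\gamma n^D+O(n^{D-1})$.
\end{lemma}

\begin{proof}
A word of $P_{N,T}$ of length $n\ge N$ is described in a unique way by $w[1..N]$, its mismatches $i_1<\cdots<i_m$ with $m\le T$, and the letters $w[i_j+N]$. Fix $w[1..N]$, $m$, these letters, and the residues of the $i_j$ modulo $N$. There are finitely many such choices. Along each residue class modulo $N$, the word is then piecewise constant, with known values and with breaks at the points $i_j+N$. Hence $f_x(i)$ is a Presburger-definable function of $i,i_1,\ldots,i_m$.

The word is balanced if and only if
\[|f_x(i+l)-f_x(i)-f_x(j+l)+f_x(j)|\le1\]
for all letters $x$ and all $i,j,l\ge0$ with $i+l,j+l\le n$. This is a Presburger formula. So $P_{N,T}(n)$ is eventually a quasi-polynomial. By Lemmas \ref{lem:PF}(i) and \ref{lem:code}(i), its degree is at most $D$. Thus $P_{N,T}(n)=\gamma(n)n^D+O(n^{D-1})$, with $\gamma$ periodic.

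A word of $P_{N,T}$ with $w[n]=w[n-N]$ is determined by its prefix of length $n-1$, which lies in $P_{N,T}$. For the other words, Lemma \ref{lem:code}(ii) leaves only $O(1)$ values for one entry of the code, so there are $O(n^{D-1})$ of them. Therefore
\[P_{N,T}(n)\le P_{N,T}(n-1)+O(n^{D-1}),\]
and $\gamma(n)\le\gamma(n-1)$ for all $n$. A periodic function with this property is constant.\qed
\end{proof}

Our main theorem follows.

\begin{theorem}\label{theor:main}
For every $k\ge4$ there is a constant $\kappa_k>0$ such that
\[\Bal_k(n)\sim\kappa_k\,n^{2\lfloor k/2\rfloor}.\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper} and Lemma \ref{lem:quasi}, for every $\epsilon>0$ the lower and upper limits of $\Bal_k(n)/n^D$ lie in an interval $[\gamma,\gamma+\epsilon]$. So the limit exists and is finite. It is at least $(7D)^{-D}$ by Proposition \ref{prop:lower}.\qed
\end{proof}

Over three letters we have $D=2$. The sets $P_{N,T}$ are then negligible, and the count reduces to the binary one.

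\begin{theorem}\label{theor:three}
$\Bal_3(n)=9\,\St(n)+O(n^2)$. In particular, $\Bal_3(n)\sim9n^3/\pi^2$.
\end{theorem}

\begin{proof}
We define nine families, each with $\St(n)$ words of length $n$. Three consist of the balanced words over a two-letter subalphabet. For the other six, choose an ordering $x,y,z$ of the letters. Take a binary balanced word, replace its $1$'s with $z$, and replace its $0$'s alternately with $x$ and $y$, starting with $x$. The result is balanced. Indeed, if the factors of some length contain $m$ or $m+1$ letters other than $z$, then they contain $\lfloor m/2\rfloor$ or $\lfloor m/2\rfloor+1$ occurrences of each of $x$ and $y$.

Two different families have $O(n^2)$ words in common. If two different pairs of letters alternate in a word, then all its slopes are $1/3+O(1/n)$, and Lemma \ref{lem:code} applies with $N=3$. In the other cases, one letter of a common word is absent and either a second letter occurs at most once or the two remaining letters alternate. There are $O(n)$ such words.

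It remains to show that $O(n^2)$ balanced words lie outside the nine families. We apply Theorem \ref{theor:structure}. The words of type (i) number $O(n^2)$, by Lemmas \ref{lem:PF}(i) and \ref{lem:code}. Let $w$ be of type (ii). If $X_1\cup X_2=\Sigma$, one of the two sets has two letters. They alternate in a constant gap word, so $w$ is in one of the families. Otherwise some letter $z$ occurs only within $K$ positions of the ends, and we may assume that it does occur. Then, for large $n$ and up to reversal, $w=uzvu'$, where $|u|,|u'|\le K$ and $v$ contains only the other two letters $x,y$. The indicators of $x$ and $y$ in $v$ are complementary, and both remain balanced when preceded by $0$. So the indicator of $x$ in $v$ is left special. This leaves $O(n^2)$ possibilities for $w$.\qed
\end{proof}

\section{Extendibility}\label{sec:ext}

Every binary balanced word is a factor of an infinite balanced word. The same holds for the nine families in the proof of Theorem \ref{theor:three}, and hence for all but a proportion $O(1/n)$ of the ternary balanced words of length $n$. From four letters on, the opposite is true.

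\begin{theorem}\label{theor:ext}
Let $k\ge4$. Only $o(\Bal_k(n))$ balanced words of length $n$ are prefixes of balanced words of length $n^2$. In particular, the proportion of balanced words of length $n$ that are factors of an infinite balanced word tends to zero.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper} and Theorem \ref{theor:main}, it suffices to show that, for fixed $N$ and $T$, only $O(n^{D-1})$ such words lie in $P_{N,T}$. Let $w\in P_{N,T}$, of length $n$, be a prefix of a balanced word $W$ of length $n^2$. We use lines of $W$ as lines of $w$. By Lemma \ref{lem:PF}(i), $w$ fits one of $O(1)$ frames of modulus $N$, and $\delta_x=\alpha_x-p_x/N=O(1/n)$ for every letter $x$. By Lemma \ref{lem:code}, it is enough to count the possible codes of $w$.

There are $O(n^{D-1})$ codes for which $|Y|<D/2$ or some letter of $Y$ has at most one crossing. Since $D\ge4$, we may thus assume that $Y$ contains distinct letters $x,y$ with at least two crossings each. The distance between consecutive crossings of $x$ is $\sigma_x=1/(N|\delta_x|)\le n$, so $|\delta_x|\ge1/(Nn)$. Whether or not $p_x=0$, it follows that $\alpha_x\ge1/(Nn)$ for large $n$. Hence $x$ occurs at least $n/N-1$ times in $W$. The same applies to $y$.

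For large $n$, both letters therefore belong to the set $X$ of the standard frame that Theorem \ref{theor:frames} assigns to $W$. With the parameters of that frame, (F1) gives
\[a_y\alpha_x-a_x\alpha_y=\frac{a_yb_x-a_xb_y}{Q}+O(n^{-2}).\]
So $a_y\delta_x-a_x\delta_y$ is within $O(n^{-2})$ of a multiple of $1/(QN)$. It is also $O(1/n)$, so for large $n$ that multiple is zero. Dividing by $N\delta_x\delta_y$, we obtain
\[|a_y|\sigma_y=|a_x|\sigma_x+O(1).\]
There are boundedly many choices for the nonzero integers $a_x,a_y$ and for the numbers of crossings. Given these, the two entries of the code for $x$ and the first entry for $y$ determine the second entry for $y$ up to $O(1)$. This leaves $O(n^{D-1})$ codes.\qed
\end{proof}

\end{document}
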